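\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{A short proof of concentration and separation of variables
for quantitative alleles under sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selection on a trait coded by two loci creates correlations between alleles,
and sexual reproduction breaks them down. For an integro-differential model of
this balance, Dekens and Mirrahimi showed that, in the regime of small
variance, the Hopf-Cole transform of the density converges to a sum of two
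one-locus functions, and they found the equations that these functions solve.
We give a shorter, self-contained proof under the same assumptions. We pass to
the limit in the marginals first, so that the limit is additive by
construction. The inequality $-z\log z\le1$ then gives both its normalization
and the location of the limit measure. No Laplace-type estimate is needed, and
global well-posedness comes as a by-product. One clause of the original
statement, an equality of supports, is false as written. We give a
counterexample and prove the corrected clause.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

When the effect of a gene varies by degrees, as an expression level does, it
is natural to label its alleles by a real number, as Kimura did \cite{Kim65a}.
Dekens and Mirrahimi \cite{DM} study a haploid sexual population with two such
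loci. The alleles $x$ and $y$ range over compact intervals $I$ and $J$ of
positive length. Individuals mate at random at rate $r>0$, die from selection
at rate $m(x,y)$, and compete with intensity $\kappa>0$. A population whose
variance is of order $\eps\in\,]0,1]$ evolves over times of order $1/\eps$. On
that time scale, its density $n_\eps(t,x,y)$ solves
\begin{equation}\label{Pn}\tag{$P(n_\eps)$}
\begin{cases}
\displaystyle\eps\,\partial_tn_\eps
=\frac r2\left[\frac{\rho^Y_\eps(t,x)\,\rho^X_\eps(t,y)}{\rho_\eps(t)}
+n_\eps\right]-\big(m(x,y)+\kappa\rho_\eps(t)\big)\,n_\eps,\\[3mm]
\displaystyle\rho^X_\eps=\int_In_\eps\,dx,\qquad
\rho^Y_\eps=\int_Jn_\eps\,dy,\qquad
\rho_\eps=\iint_{I\times J}n_\eps\,dx\,dy,\\[3mm]
n_\eps(0,\cdot,\cdot)=n^0_\eps.
\end{cases}
\end{equation}
The product of the marginals counts the offspring whose two alleles come from
different parents. To locate the dominant alleles as $\eps\to0$, one introduces
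\[
u_\eps:=\eps\log(\eps\,n_\eps),\qquad
\nu_\eps:=\frac{\rho^X_\eps\,\rho^Y_\eps}{n_\eps\,\rho_\eps},\qquad
\phi^X_\eps:=\frac{n_\eps}{\rho^X_\eps},\qquad
\phi^Y_\eps:=\frac{n_\eps}{\rho^Y_\eps}.
\]
Here $u_\eps$ is the Hopf-Cole transform, $\nu_\eps$ measures the dependence
between the loci, and $\phi^X_\eps,\phi^Y_\eps$ are the conditional densities
of one allele given the other. For positive densities, \eqref{Pn} is
equivalent to
\begin{equation}\label{Pu}\tag{$P(u_\eps)$}
\partial_tu_\eps=\frac r2(1+\nu_\eps)-m-\kappa\rho_\eps,\qquad
u_\eps(0,\cdot,\cdot)=u^0_\eps:=\eps\log(\eps\,n^0_\eps).
\end{equation}

\subsection{State of the art}

The description of Dirac concentrations in evolutionary models through the
Hopf-Cole transform goes back to \cite{DJMP}, and was made rigorous for asexual
populations in \cite{PB,BMP}. For sexual populations, most small variance
results concern the infinitesimal model, which has a different reproduction
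operator (see \cite{Pat,HM} and their references). For \eqref{Pn}, the
convergence result is \cite[Theorem~1.2]{DM}, and we know of no other proof
of it.

\paragraph{The earlier proof.}
In \cite{DM}, global existence rests on a separate set of $\eps$-dependent
Duhamel and Gr\"onwall bounds. The authors then bound $\nu_\eps$, and bound
$\nabla u_\eps$ by a maximum principle for the differentiated equation. The
asymptotic analysis uses six Laplace-type estimates, that is, comparisons of an
exponential integral with the maximum of its phase. Two of them control
$\max u_\eps$, two prove additivity, and two identify the limit of
$\eps\log\rho^X_\eps$. A further local estimate locates the support of the
limit measure.

\paragraph{Ideas taken from earlier work.}
From \cite{DM} we keep the ratio $\nu_\eps$ and its logistic bounds, the
recourse to a maximum principle, and the derivation of the limit equation from
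the marginal equations. All of these are proved again below. Following the
logarithm of a ratio of genotype frequencies in time is classical since
Kimura's work on quasi linkage equilibrium \cite{Kim65b}. Our other tools are
also standard: the comparison of a solution at two points, the lower bound on
the entropy $\int n\log n$, and the remark of Crandall and Tartar \cite{CT}
that an order-preserving map which commutes with the addition of constants is
non-expansive in the uniform norm.

\subsection{Assumptions}

The hypotheses are those of \cite{DM}. Set
$\rho_0^-:=(r-\|m\|_\infty)/\kappa$ and $\rho_0^+:=r/\kappa$. The selection
function satisfies
\begin{equation}\label{H1}\tag{H1}
m\in C^1(I\times J,\R_+),\qquad4\|m\|_\infty<r.
\end{equation}
There are constants $M>0$, $0<\nu_m\le1-4\|m\|_\infty/r$ and
$\nu_M\ge1+4\|m\|_\infty/r$ such that, for all $\eps\in\,]0,1]$,
\begin{gather}
u^0_\eps\in C^1(I\times J),\qquad
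\|u^0_\eps\|_{W^{1,\infty}(I\times J)}\le M,\label{H2}\tag{H2}\\
\rho_0^-<\rho_\eps(0)<\rho_0^+,\label{H3}\tag{H3}\\
\nu_m\le\nu_\eps(0,\cdot,\cdot)\le\nu_M.\label{H4}\tag{H4}
\end{gather}
These four assumptions are in force throughout.

\subsection{Presentation of the results and outline}

We first fix the meaning of weak limits. Let $S$ and $K$ be compact intervals
or rectangles, and let $\mathcal M(K)$ be the space of Radon measures on $K$.
The space $L^\infty_{w^*}(S,\mathcal M(K))$ is the dual of the separable space
$L^1(S,C^0(K))$, so its bounded sequences have weak-$*$ convergent
subsequences. A limit of non-negative elements is non-negative for a.e.\
$s\in S$: test against $\psi(s)f$, with $\psi\ge0$ and $f$ in a countable dense
subset of $C^0(K,\R_+)$.

\begin{theorem}\label{thm:wp}
Problem \eqref{Pn} has exactly one positive solution
$n_\eps\in C^1(\R_+\times I\times J)$, and $\rho_0^-\le\rho_\eps\le\rho_0^+$.
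\end{theorem}

The main result describes the limit of these solutions.

\begin{theorem}\label{thm:main}
Let $T>0$. Every sequence $\eps\to0$ has a subsequence along which
$u_\eps\to u$ in $C^0([0,T]\times I\times J)$ and, in the weak-$*$ sense,
\[
n_\eps\rightharpoonup n\ \text{ in }L^\infty_{w^*}([0,T],\mathcal M(I\times J)),
\qquad
\phi^X_\eps\rightharpoonup\phi^X\ \text{ in }
L^\infty_{w^*}([0,T]\times J,\mathcal M(I)),
\]
and symmetrically $\phi^Y_\eps\rightharpoonup\phi^Y$. Set
$u^Y(t,x):=\max u(t,x,\cdot)$ and $u^X(t,y):=\max u(t,\cdot,y)$. Let
$\rho\in L^\infty([0,T])$ be the total mass of $n$, and $\rho^Y$ its marginal
on $I$. Then:
\begin{enumerate}
\item[(i)] The limit $u$ is Lipschitz in $(t,x,y)$.
\item[(ii)] For all $(t,x,y)$,
\[
u(t,x,y)=u^Y(t,x)+u^X(t,y)\le0,\qquad\max u^Y(t,\cdot)=\max u^X(t,\cdot)=0.
\]
\item[(iii)] For a.e.\ $t$,
\[
\supp n(t,\cdot,\cdot)\subset\{u(t,\cdot,\cdot)=0\}
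=\{u^Y(t,\cdot)=0\}\times\{u^X(t,\cdot)=0\}.
\]
\item[(iv)] For a.e.\ $y$ and all $t\in[0,T]$,
\begin{equation}\label{eq:limit}
u^X(t,y)=u^X(0,y)+rt-\kappa\int_0^t\rho(s)\,ds
-\int_0^t\big\langle\phi^X(s,\cdot,y),m(\cdot,y)\big\rangle\,ds.
\end{equation}
For a.e.\ $(t,y)$, $\phi^X(t,\cdot,y)$ is a probability measure and
\begin{equation}\label{eq:supp}
\supp\phi^X(t,\cdot,y)=\supp\rho^Y(t,\cdot)\subset\{u^Y(t,\cdot)=0\}.
\end{equation}
The same statements hold with the two loci exchanged.
\end{enumerate}
\end{theorem}

\begin{rem}[The support of $\phi^X$]\label{rem:supp}
This is \cite[Theorem~1.2]{DM}, except that the inclusion in \eqref{eq:supp} is
stated there as an equality. That equality is false in general, as
Section~\ref{sec:example} shows. The argument in \cite[Section~5]{DM} yields
exactly \eqref{eq:supp}, and these are the properties of the support used in
\cite[Section~2]{DM}. Equality does follow when $u^Y(t,\cdot)$ has a single
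zero, since the support is not empty.
\end{rem}

As in \cite{DM}, the separation of variables comes from the following bound.

\begin{prop}\label{prop:nu}
At all times, $\nu_m\le\nu_\eps\le\nu_M$ on $I\times J$.
\end{prop}

Our proof is simpler than the earlier one in three places.
\begin{enumerate}
\item We use Proposition~\ref{prop:nu} through the exact factorization
\eqref{eq:split}, and apply the Arzel\`a-Ascoli theorem to
$\eps\log\rho^X_\eps$ and $\eps\log\rho^Y_\eps$. The convergence of the
marginals and the additivity of $u$ then need no further estimate.
\item Fatou's lemma gives the sign of $u$, and the one-line bound
\eqref{eq:entropy} gives both $\max u=0$ and the support of $n$. With the first
point, this removes the six Laplace-type estimates and the local support
estimate.
\item We solve \eqref{Pu} rather than \eqref{Pn}, and we never differentiate it
in space. Positivity is automatic, and the Lipschitz bound needed for
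compactness also gives global existence. The Duhamel and Gr\"onwall bounds are
not needed.
\end{enumerate}

Section~\ref{sec:example} contains the counterexample and is not used
afterwards. Section~\ref{sec:wp} constructs a maximal solution and bounds its
mass. Section~\ref{sec:est} proves Proposition~\ref{prop:nu} and the Lipschitz
bound, and completes the proof of Theorem~\ref{thm:wp}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{A qualitative example: a zero of $u$ that carries no mass}
\label{sec:example}

The weights of competing Dirac masses depend on the flatness of the
corresponding peaks (see \cite{LP} for asexual models). We use this effect to
make one weight vanish.

\begin{prop}
There are data satisfying \eqref{H1}--\eqref{H4}, with $I=J=[0,1]$, for which
$u_\eps$ and $\phi^X_\eps$ converge without extraction and, for all $(t,y)$,
\[
\phi^X(t,\cdot,y)=\delta_0,\qquad\{u^Y(t,\cdot)=0\}=\{0,1\}.
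\]
\end{prop}

\begin{proof}
Take $m\equiv r/8$ and $\rho^0\in\,]\rho_0^-,\rho_0^+[$, and set
\[
g(x)=x^2(1-x),\qquad Z_\eps=\int_0^1e^{-g/\eps}\,dx,\qquad
a_\eps=\frac{e^{-g/\eps}}{Z_\eps}.
\]
Since $g\ge0$, and $g\le\eps$ on $[0,\sqrt\eps]$, we have
$\sqrt\eps/e\le Z_\eps\le1$. Let $\rho_\eps$ solve
$\eps\rho_\eps'=\kappa(\rho_0^--\rho_\eps)\rho_\eps$ with
$\rho_\eps(0)=\rho^0$, so that $\rho_0^-\le\rho_\eps\le\rho^0$. Then
$n_\eps=\rho_\eps(t)a_\eps(x)a_\eps(y)$ solves \eqref{Pn}, with
$\nu_\eps\equiv1$ and
\[
u_\eps=-g(x)-g(y)+\eps\log\big(\eps\rho_\eps(t)/Z_\eps^2\big).
\]
The last term is bounded and tends to $0$ uniformly. Hence
\eqref{H1}--\eqref{H4} hold, and $u^Y=-g$ vanishes exactly at $0$ and $1$.
However, $\phi^X_\eps(t,\cdot,y)=a_\eps$ converges to $\delta_0$, because for
each $\eta\in\,]0,1[$,
\[
\int_\eta^1a_\eps\,dx\le\frac e{\sqrt\eps}\int_\eta^1e^{-\eta^2(1-x)/\eps}\,dx
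\le\frac{e\sqrt\eps}{\eta^2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Preliminary results on the well-posedness of \eqref{Pn}}\label{sec:wp}

\paragraph{1. The maximal solution.}
Fix $\eps$. As a function of $u_\eps$, the right-hand side of \eqref{Pu} is
built from bounded linear maps, products, exponentials and a division by the
scalar $\rho_\eps$, which stays away from $0$ when $u_\eps$ is bounded. It is
therefore Lipschitz on bounded sets in each of the Banach algebras
$C^0(I\times J)$ and $C^1(I\times J)$. In the first, the Cauchy-Lipschitz
theorem gives uniqueness. In the second, it gives a maximal solution on an
interval $[0,T^*[$, whose $C^1$ norm is unbounded if $T^*<\infty$. We work on
$[0,T^*[$ until the end of Section~\ref{sec:est}, where we find that
$T^*=\infty$.

\paragraph{2. Equations on the marginals.}
Integrating \eqref{Pn} in $x$, in $y$, and in both variables gives
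\begin{equation}\label{eq:marg}
\begin{aligned}
\eps\,\partial_t\log\rho^X_\eps&=r-\kappa\rho_\eps-m^X_\eps,
&\qquad m^X_\eps&:=\textstyle\int_Im\,\phi^X_\eps\,dx,\\
\eps\,\partial_t\log\rho^Y_\eps&=r-\kappa\rho_\eps-m^Y_\eps,
& m^Y_\eps&:=\textstyle\int_Jm\,\phi^Y_\eps\,dy,\\
\eps\,\partial_t\log\rho_\eps&=r-\kappa\rho_\eps-\bar m_\eps,
&\bar m_\eps&:=\textstyle\rho_\eps^{-1}\iint_{I\times J}m\,n_\eps\,dx\,dy.
\end{aligned}
\end{equation}
The functions $m^X_\eps$, $m^Y_\eps$ and $\bar m_\eps$ are averages of $m$, so
they take values in $[0,\|m\|_\infty]$.

\paragraph{3. Bounds on $\rho_\eps$.}
By the last equation, $\rho_\eps$ decreases whenever it is above $\rho_0^+$ and
increases whenever it is below $\rho_0^-$. With \eqref{H3}, this gives
\begin{equation}\label{eq:mass}
\rho_0^-\le\rho_\eps\le\rho_0^+.
\end{equation}

\section{Proof of Proposition~\ref{prop:nu} and regularity estimates on $u_\eps$}
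\label{sec:est}

\subsection{Proof of Proposition~\ref{prop:nu}}

Add the first two equations of \eqref{eq:marg}, then subtract the third one and
\eqref{Pu}:
\[
\eps\,\partial_t\log\nu_\eps
=\frac r2(1-\nu_\eps)+\big(m+\bar m_\eps-m^X_\eps-m^Y_\eps\big).
\]
The last bracket is at most $2\|m\|_\infty$ in absolute value. So, at fixed
$(x,y)$, $\nu_\eps$ decreases whenever it is above $1+4\|m\|_\infty/r$ and
increases whenever it is below $1-4\|m\|_\infty/r$. By \eqref{H4}, it stays in
$[\nu_m,\nu_M]$.\qed

\subsection{Regularity estimates on $u_\eps$}

\begin{prop}\label{prop:lip}
Let $L:=\max(\|\partial_xm\|_\infty,\|\partial_ym\|_\infty)$ and
$C:=r(2+\nu_M)$. Then $|\partial_tu_\eps|\le C$, $|u_\eps|\le M+Ct$, and
\[
|u_\eps(t,x,y)-u_\eps(t,x',y')|\le(M+Lt)\big(|x-x'|+|y-y'|\big).
\]
\end{prop}

\begin{proof}
The first bound follows from \eqref{Pu}, \eqref{eq:mass} and
Proposition~\ref{prop:nu}. The second then follows from \eqref{H2}.

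For the third, fix $T<T^*$, $x,x'\in I$ and $\lambda>L|x-x'|$. Let $(t_0,y_0)$
maximize
\[
w(t,y):=u_\eps(t,x,y)-u_\eps(t,x',y)-\lambda t
\]
over $[0,T]\times J$. The inequality $w(t_0,y)\le w(t_0,y_0)$ reads
\[
\frac{n_\eps(t_0,x,y)}{n_\eps(t_0,x,y_0)}
\le\frac{n_\eps(t_0,x',y)}{n_\eps(t_0,x',y_0)}\qquad\text{for all }y\in J.
\]
Integrating in $y$ and multiplying by $\rho^X_\eps(t_0,y_0)/\rho_\eps(t_0)$, we
get $\nu_\eps(t_0,x,y_0)\le\nu_\eps(t_0,x',y_0)$. Hence, by \eqref{Pu},
\[
\partial_tw(t_0,y_0)\le m(x',y_0)-m(x,y_0)-\lambda<0.
\]
At a maximum point this forces $t_0=0$, so $w\le M|x-x'|$ by \eqref{H2}.
Letting $\lambda\downarrow L|x-x'|$ gives the bound in the first allele, since
$x$ and $x'$ are arbitrary. Exchanging the loci gives the bound in the second.
\end{proof}

In particular, the $C^1(I\times J)$ norm of $u_\eps(t,\cdot,\cdot)$ stays
bounded on bounded time intervals. Therefore $T^*=\infty$, which completes the
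proof of Theorem~\ref{thm:wp}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Limit $u$.}
Set $U_\eps(t,x):=\eps\log\rho^Y_\eps(t,x)$ and
$V_\eps(t,y):=\eps\log\rho^X_\eps(t,y)$. The definition of $\nu_\eps$ can be
rewritten as
\begin{equation}\label{eq:split}
u_\eps(t,x,y)=U_\eps(t,x)+V_\eps(t,y)+\eps\log\frac{\eps}{\rho_\eps\nu_\eps}.
\end{equation}
The last term tends to $0$ uniformly, by \eqref{eq:mass} and
Proposition~\ref{prop:nu}.

Now $U_\eps(t,x)$ is the image of $u_\eps(t,x,\cdot)$ under the map
$f\mapsto\eps\log\int_J\eps^{-1}e^{f/\eps}\,dy$. This map preserves order and
commutes with the addition of constants, so it is $1$-Lipschitz for the uniform
norm. It sends $0$ to $\eps\log(|J|/\eps)$, which is bounded. By
Proposition~\ref{prop:lip}, $U_\eps$ is thus bounded and Lipschitz on
$[0,T]\times I$, uniformly in $\eps$. The same holds for $V_\eps$. By the
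Arzel\`a-Ascoli theorem, along a subsequence, $U_\eps\to U$ and $V_\eps\to V$
uniformly, with $U$ and $V$ Lipschitz. By \eqref{eq:split}, $u_\eps$ converges
uniformly to
\[
u(t,x,y):=U(t,x)+V(t,y),
\]
which proves (i). Since $n_\eps$ has mass at most $\rho_0^+$ and
$\phi^X_\eps,\phi^Y_\eps$ are probability densities, a further extraction gives
the non-negative weak-$*$ limits $n,\phi^X,\phi^Y$. Test functions that do not
depend on one or both alleles show that $\rho_\eps\rightharpoonup\rho$, that
$\rho^Y_\eps\rightharpoonup\rho^Y$, and that $\phi^X,\phi^Y$ have mass $1$
almost everywhere.

\paragraph{Sign of $u$.}
Fix $t$. We have $\int_Ie^{U_\eps(t,x)/\eps}\,dx=\rho_\eps(t)\le\rho_0^+$, and
the integrand tends to $+\infty$ on $\{U(t,\cdot)>0\}$. By Fatou's lemma, this
relatively open subset of $I$ has measure zero, so it is empty. Thus $U\le0$,
and likewise $V\le0$.

\paragraph{Zeros of $u$ and support of $n$.}
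Since $u\le0$, we have $|u|=(u_\eps-u)-\eps\log\eps-\eps\log n_\eps$. Multiply
by $n_\eps$, integrate, and use $-z\log z\le1$. Uniformly in $t\in[0,T]$,
\begin{equation}\label{eq:entropy}
\iint_{I\times J}|u|\,n_\eps\,dx\,dy
\le\rho_0^+\big(\|u_\eps-u\|_\infty+\eps|\log\eps|\big)+\eps\,|I|\,|J|
\longrightarrow0.
\end{equation}
The left-hand side is at least $\rho_0^-\min|u(t,\cdot,\cdot)|$, so
$u(t,\cdot,\cdot)$ has a zero for every $t$. As $U,V\le0$, the sum $u$ vanishes
exactly where both $U$ and $V$ do. Hence $\max U(t,\cdot)=\max V(t,\cdot)=0$,
and so $u^Y=U$ and $u^X=V$. This proves (ii) and the equality in (iii).

Integrating \eqref{eq:entropy} in time and passing to the limit gives
$\int_0^T\langle n,|u|\rangle\,dt=0$. So, for a.e.\ $t$, the measure
$n(t,\cdot,\cdot)$ gives no mass to the open set $\{u(t,\cdot,\cdot)\ne0\}$.
This is the inclusion in (iii).

\paragraph{Limit equation on $u^X$.}
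The first equation of \eqref{eq:marg}, integrated in time, reads
\[
V_\eps(t,y)=V_\eps(0,y)+rt-\kappa\int_0^t\rho_\eps(s)\,ds
-\int_0^t\!\int_Im(x,y)\,\phi^X_\eps(s,x,y)\,dx\,ds.
\]
Fix $t$ and integrate against $f\in L^1(J)$. Every term converges, the last one
because $\mathbf 1_{[0,t]}(s)f(y)m(x,y)$ belongs to $L^1([0,T]\times J,C^0(I))$.
This gives \eqref{eq:limit} at time $t$, for a.e.\ $y$. Outside a single null
set of $y$, \eqref{eq:limit} therefore holds for all rational $t\in[0,T]$. It
extends to all $t$, since both sides are continuous in $t$.

\paragraph{Support of $\phi^X(t,\cdot,y)$.}
Since $\rho^Y_\eps=\rho_\eps\nu_\eps\,\phi^X_\eps$, we have
\[
\rho_0^-\nu_m\,\phi^X_\eps(t,\cdot,y)\le\rho^Y_\eps(t,\cdot)
\le\rho_0^+\nu_M\,\phi^X_\eps(t,\cdot,y).
\]
These inequalities pass to the weak-$*$ limit for a.e.\ $(t,y)$. So
$\phi^X(t,\cdot,y)$ and $\rho^Y(t,\cdot)$ have the same null sets, and hence the
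same support. By (iii), this support lies in $\{u^Y(t,\cdot)=0\}$, which proves
\eqref{eq:supp}. Exchanging the loci completes the proof of (iv).\qed

\end{document}
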